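\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Om}{\Omega}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
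\newcommand{\ind}{{\rm ind}}
\newcommand{\indGSV}{{\rm ind}_{\rm GSV}}
\newcommand{\indhom}{{\rm ind}_{\rm hom}}
\newcommand{\Ch}{{\rm Ch}}

\title[Homological indices via Schur complexes]{Homological indices of collections of 1-forms and vector fields via Schur complexes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky and Gusein-Zade attached a homological index to a collection of holomorphic 1-forms on an isolated singularity and stated that on a complete intersection it equals the GSV-index. We show that, for every Chern number other than the top one, this fails on every isolated hypersurface singularity: the difference is an explicit positive multiple of the Tjurina number. We construct another homological index, defined on all isolated singularities, which does equal the GSV-index on complete intersections. The equality is proved for collections which may contain both 1-forms and vector fields, with arbitrary rank conditions. For an arbitrary smoothing of an isolated singularity it holds with an explicit torsion term. The resulting invariants of a complete intersection are vanishing integrals of Chern forms.
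\end{abstract}

\maketitle

\section{Introduction.}

The index of an isolated zero of a holomorphic vector field or 1-form on a complex manifold is the Euler characteristic of a Koszul complex. On a germ $(X,0)$ with an isolated singularity a similar complex can be built from K\"ahler differentials. Its Euler characteristic is the homological index, introduced in \cite{GM} for vector fields and in \cite{EGS} for 1-forms. On an isolated complete intersection singularity (ICIS) it equals the GSV-index, which counts zeros on the Milnor fibre: \cite{GM,BEG,EGS}. Recent length formulae for the index of one vector field can be found in \cite{Hen}.

These results concern the top Chern number. To localize the number $c_{k_1}\cdots c_{k_s}$, where $\sum k_i=n=\dim X$, one takes $s$ groups of 1-forms or vector fields, with $n-k_i+1$ members in the $i$th group. Ebeling and Gusein-Zade \cite{EG-BLMS} defined the GSV-index of such a collection on an ICIS. For holomorphic 1-forms they expressed it as the dimension of an algebra, and they pointed out that there is no formula of this kind for vector fields. Gorsky and Gusein-Zade \cite{GGZ} associated a complex $\CC$ with a collection of 1-forms on any isolated singularity. Their main theorem (\cite[Theorem 19]{GGZ}, see also \cite[Theorem 42]{EG-Survey}) asserts that on an ICIS its Euler characteristic $\chi(\CC)$ is the GSV-index. They also conjectured that the invariants of $(X,0)$ obtained from $\chi(\CC)$ are related to vanishing integrals of Chern forms.

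Here we correct and extend that theorem. We prove (Theorem~\ref{th:old}) that on a hypersurface with Tjurina number $\tau$ one has
$$
\chi(\CC)=\indGSV+\Bigl(\prod_{i=1}^s(n-k_i+1)-1\Bigr)\tau .
$$
Thus on a singular hypersurface the asserted equality holds only for $s=1$. On the quadratic cone in $\C^3$ one can check by hand that a collection with GSV-index $2$ has $\chi(\CC)=5$ (Example~\ref{ex:cone}).

We therefore replace $\CC$ by a product of Schur complexes, which is also defined on every isolated singularity. Our main result (Theorem~\ref{th:main}) says that its Euler characteristic equals the GSV-index on every ICIS. It goes beyond the statement of \cite{GGZ} in three directions. Any of the groups may consist of vector fields. Linear dependence may be replaced by an arbitrary bound on the rank. Finally, the ICIS may be replaced by any isolated singularity with a smoothing, at the cost of an explicit correction term, which in this generality is unavoidable. For the new index we also prove the conjectured curvature formula (Theorem~\ref{th:curv}).

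Schur complexes go back to Nielsen and to Akin, Buchsbaum and Weyman \cite{ABW}. For maps of vector bundles their relation to degeneracy loci is well known: \cite[A.6]{Pr}, \cite{Sam}. What makes them useful here is that their product involves at most $n$ tensor factors $\Om^1$, and on a smoothing of an ICIS such products have no torsion.

\section{Homological indices and conservation of number.}

Throughout the paper $(X,0)\subset(\C^N,0)$ is a reduced analytic germ of pure dimension $n\ge1$, non-singular outside the origin. We write $\Om^j_X=\wedge^j\Om^1_X$ for the K\"ahler differentials. A holomorphic vector field is a homomorphism $\Om^1_X\to\CO_X$. Complexes are graded homologically, and in a displayed complex the leftmost term has degree $0$. Tensor products are not derived unless this is indicated. For a complex of sheaves $\CK$ we put $\chi_x(\CK)=\sum_p(-1)^p\dim_\C H_p(\CK_x)$ and $\chi=\chi_0$.

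The homological indices of a 1-form $\omega$ and of a vector field $v$ are the Euler characteristics of the complexes
\begin{equation}\label{eq:single}
\bigl[\Om^n_X\leftarrow\Om^{n-1}_X\leftarrow\cdots\leftarrow\CO_X\bigr]
\quad\text{and}\quad
\bigl[\CO_X\leftarrow\Om^1_X\leftarrow\cdots\leftarrow\Om^n_X\bigr],
\end{equation}
whose differentials are the product with $\omega$ and the contraction with $v$ respectively. Such numbers are conserved in flat families \cite{GG}. We need a version of this fact which records the failure of flatness.

Let $t:(Y,0)\to(\C,0)$ be a function on an analytic germ. For a coherent sheaf $M$ and for a bounded complex (or just a graded sheaf) $\CK$ on $Y$ put
$$
e(M)=\dim_\C\Ker\bigl(t\text{ acting on the stalk of }M\text{ at }0\bigr),\qquad
e(\CK)=\sum_p(-1)^pe(\CK_p).
$$

\begin{lemma}\label{lem:cons}
Let $\CK$ be a bounded complex of coherent sheaves on $(Y,0)$. Suppose that for each $y\ne0$ the function $t-t(y)$ is a non-zero divisor on the terms of $\CK_y$, and that $\CK/t\CK$ is exact outside the origin. Then, for a small representative of $Y$ and all sufficiently small $a\ne0$,
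$$
\chi(\CK/t\CK)=\sum_{y\in t^{-1}(a)}\chi_y\bigl(\CK/(t-a)\CK\bigr)+e(\CK).
$$
\end{lemma}

\begin{proof}
Let $C_a$ be the cone of the map $t-a:\CK\to\CK$. It maps onto $\CK/(t-a)\CK$, and the kernel is quasi-isomorphic to the complex $\Ker(t-a)$ shifted by one. Hence $C_a$ is quasi-isomorphic to $\CK/(t-a)\CK$ outside the origin, and $\chi(C_0)=\chi(\CK/t\CK)-e(\CK)$.

Let $\CH_p$ be the homology sheaves of $\CK$. At a point $y\ne0$ of $t^{-1}(0)$ the complex $C_0$ is exact, so $\CH_{p,y}=0$ by Nakayama's lemma. Thus, for a suitable representative, the supports of the $\CH_p$ are finite over a disc, and the sheaves $t_*\CH_p$ are coherent. For a finitely generated module over $\C\{t-a\}$ the number $\dim\Coker(t-a)-\dim\Ker(t-a)$ is its rank. The long exact sequence of the cone now gives
$$
\sum_{y\in t^{-1}(a)}\chi_y(C_a)=\sum_p(-1)^p\rk t_*\CH_p
$$
for all small $a$, including $a=0$.
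\end{proof}

We shall also use the acyclicity lemma of Peskine and Szpiro.

\begin{lemma}[{\cite[I.1.8]{PS}}]\label{lem:PS}
Let $[M_0\leftarrow\cdots\leftarrow M_q]$ be a complex of finitely generated modules over a Noetherian local ring. If for each $p>0$ the module $M_p$ has depth at least $p$ and the homology $H_p$ has finite length, then $H_p=0$ for $p>0$.
\end{lemma}

\section{Indices of collections with rank conditions.}

Fix integers $m_i$ and $r_i$, $i=1,\dots,s$, such that
$$
0\le r_i<\min(m_i,n),\qquad \sum_{i=1}^sk_i=n,\quad\text{where } k_i=(n-r_i)(m_i-r_i).
$$

\begin{definition}
A {\em collection} $\xi=\{\xi^{(i)}_j\}$ consists of $s$ groups, the $i$th of which is formed either by $m_i$ 1-forms or by $m_i$ vector fields. A smooth point of $X$ is a {\em singular point} of $\xi$ if, for each $i$, the $i$th group has rank at most $r_i$ there. The collection has an {\em isolated singular point} on $(X,0)$ if it has no singular points in a punctured neighbourhood of the origin.
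\end{definition}

The numbers $m_i$, $r_i$ together with the kinds of the groups form the {\em type} of $\xi$. We call $\xi$ {\em classical} if $r_i=m_i-1$ for all $i$. Then $m_i=n-k_i+1$, as in \cite{EG-BLMS,GGZ}.

Let $T$ be a complex vector bundle of rank $n$ on a space $Y$. Put $T_i=T^*$ for a group of 1-forms and $T_i=T$ for a group of vector fields. Let $\VV=\bigoplus_iT_i^{\oplus m_i}$, and let $\DD\subset\VV$ be defined by the rank conditions. In each fibre $\DD$ is an irreducible subvariety of codimension $n$, so it has a Thom class in $H^{2n}(\VV,\VV\setminus\DD;\Z)$. If a continuous section $\xi$ of $\VV$ avoids $\DD$ over $Y'\subset Y$, it pulls this class back to a class
$$
o(\xi)\in H^{2n}(Y,Y';\Z),
$$
which depends only on $\xi|_{Y'}$. By the Thom--Porteous formula the image of $o(\xi)$ in $H^{2n}(Y;\Z)$ is
\begin{equation}\label{eq:TP}
P(T)=\prod_{i=1}^s\det\bigl(c_{n-r_i+b-a}(T_i)\bigr)_{1\le a,b\le m_i-r_i}.
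\end{equation}
For a classical collection this is $\prod_ic_{k_i}(T_i)$. The index $\ind(\xi;Y,y)$ of an isolated singular point on an $n$-dimensional complex manifold $Y$ is the value of $o(\xi)$ on a small ball around $y$. In other words, it is the local intersection number of $\xi$ with $\DD$.

A {\em smoothing} of $(X,0)$ is a germ $(\CX,0)\subset(\C^N\times\C,0)$ such that the projection $t:\CX\to\C$ is flat, has the scheme-theoretic fibre $X$ over $0$, and is a submersion of manifolds on $\CX\setminus\{0\}$. Let $X_a$ be the part of the fibre $t^{-1}(a)$ lying in a small closed ball $B_\eps\subset\C^N$. Given a collection $\xi$ with an isolated singular point, extend it continuously from $\partial X_0$ to a collection on the fibres of $\CX\setminus\{0\}$. For $0<|a|\ll\eps$ the extension has no singular points on $\partial X_a$.

\begin{definition}
The {\em GSV-index} of $\xi$ with respect to $\CX$ is
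$$
\indGSV(\xi;\CX)=\langle o(\xi),[X_a,\partial X_a]\rangle .
$$
\end{definition}

By homotopy invariance it does not depend on the choices made. The part of $X_a$ between two spheres is a small deformation of the corresponding part of $X_0$. Hence for a small holomorphic deformation $\xi'$ of a holomorphic collection $\xi$ one has
\begin{equation}\label{eq:consGSV}
\indGSV(\xi;\CX)=\indGSV(\xi';\CX)+\sum_{x\in X_0\setminus\{0\}}\ind(\xi';X,x).
\end{equation}

Let $(X,0)$ be an ICIS and $c=N-n$. Then $\CX$ is given by equations $F_1=\dots=F_c=0$. Add the fibrewise differentials of the $F_l$ to each group of 1-forms (lifted to $\C^N$), and their complex conjugate gradients to each group of vector fields. This gives a map from $X_a$ to the space of tuples of $N\times(c+m_i)$-matrices. Locally, row and column operations split off an identity block of size $c$ and leave the matrix of the $i$th group. So $\indGSV(\xi;\CX)$ is the intersection number of this map with the variety of tuples of ranks at most $c+r_i$. This number is determined on the boundary, where one can let $a\to0$. Thus it is independent of $\CX$, and we denote it by $\indGSV(\xi;X,0)$. For a classical collection of 1-forms or of vector fields it is the index defined in \cite{EG-BLMS}.

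\section{Homological index via Schur complexes.}

Let $K=[A\leftarrow B]$ be a complex of modules, not necessarily free, over a commutative $\C$-algebra. The symmetric group acts on $K^{\otimes k}$ with the usual signs. For a Young diagram $\lambda$ with $k$ boxes, the {\em Schur complex} $\Sch_\lambda K$ is the image of a primitive idempotent of type $\lambda$. A column gives $\wedge^kK$ and a row gives $S^kK$. Being a functorial direct summand of $K^{\otimes k}$, the Schur complex commutes with base change, respects homotopy equivalences, and satisfies $H_0(\Sch_\lambda K)=\Sch_\lambda H_0(K)$. Its terms are (see \cite{ABW})
\begin{equation}\label{eq:terms}
(\Sch_\lambda K)_p=\bigoplus_{\mu\subset\lambda,\ |\lambda/\mu|=p}\Sch_\mu A\otimes\Sch_{\lambda'/\mu'}B,
\end{equation}
where the prime denotes transposition.

The $i$th group of a holomorphic collection $\xi$ defines a complex
$$
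K^{(i)}=[\Om^1_X\leftarrow\CO_X^{m_i}]\ \text{ (1-forms)},\qquad
K^{(i)}=[\CO_X^{m_i}\leftarrow\Om^1_X]\ \text{ (vector fields)}.
$$
Let $a_i$ and $b_i$ be the generic ranks of its terms of degrees $0$ and $1$. Let $\lambda_i$ be the rectangle with $a_i-r_i$ rows and $b_i-r_i$ columns; it has $k_i$ boxes. We put
$$
\D^{(i)}=\Sch_{\lambda_i}K^{(i)},\qquad \D=\D(\xi)=\D^{(1)}\otimes_{\CO_X}\cdots\otimes_{\CO_X}\D^{(s)}.
$$
The complex $\D$ lies in degrees $0,\dots,n$.

\begin{lemma}\label{lem:support}
The complex $\D$ is exact at each smooth point of $X$ which is not a singular point of $\xi$.
\end{lemma}

\begin{proof}
At such a point some group has rank at least $r_i+1$. Locally $K^{(i)}$ is then homotopy equivalent to a complex $[A\leftarrow B]$ of free modules of ranks $a_i-r_i-1$ and $b_i-r_i-1$. Consider \eqref{eq:terms} for $\lambda=\lambda_i$. If $\Sch_\mu A\neq0$, then $\mu$ misses the last row of $\lambda$. In this case $\lambda'/\mu'$ has a column of length $b_i-r_i$, and so $\Sch_{\lambda'/\mu'}B=0$. Hence $\D^{(i)}$ is locally contractible, and so is $\D$.
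\end{proof}

\begin{definition}\label{def:hom}
The {\em homological index} of a holomorphic collection $\xi$ with an isolated singular point is $\indhom(\xi;X,0)=\chi(\D(\xi))$.
\end{definition}

\begin{example}
For a classical collection put $W_i=\C^{n-k_i+1}$. For a group of 1-forms
$$
\D^{(i)}=\bigl[\Om_X^{k_i}\leftarrow\Om_X^{k_i-1}\otimes W_i\leftarrow\cdots\leftarrow\CO_X\otimes S^{k_i}W_i\bigr],
$$
and for a group of vector fields
$$
\D^{(i)}=\bigl[\CO_X\otimes S^{k_i}W_i\leftarrow\Om^1_X\otimes S^{k_i-1}W_i\leftarrow\cdots\leftarrow\Om_X^{k_i}\bigr].
$$
For $s=1$ these are the complexes \eqref{eq:single}.
\end{example}

For comparison, the complex attached in \cite{GGZ} to a classical collection of 1-forms is $\CC=\CC^{(1)}\otimes_{\CO_X}\cdots\otimes_{\CO_X}\CC^{(s)}$, where
\begin{equation}\label{eq:C}
\CC^{(i)}=\bigl[\Om^n_X\leftarrow\Om_X^{k_i-1}\leftarrow\Om_X^{k_i-2}\otimes W_i\leftarrow\cdots\leftarrow\CO_X\otimes S^{k_i-1}W_i\bigr].
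\end{equation}
The part of positive degree is $\wedge^{k_i-1}K^{(i)}$, and the leftmost arrow is the product with all the forms of the group. At smooth points $\CC^{(i)}$ is an Eagon--Northcott complex; in particular it is exact where the forms are independent. We reserve the notation $\indhom$ for Definition~\ref{def:hom} and write $\chi(\CC)$ for the index of \cite{GGZ}.

\begin{proposition}\label{prop:smooth}
At an isolated singular point $x$ of a holomorphic collection $\xi$ on a manifold one has $\chi_x(\D)=\ind(\xi;X,x)$. For a classical collection of 1-forms the same holds for $\CC$.
\end{proposition}

\begin{proof}
In local coordinates consider the family $\xi+t\eta$, where $\eta$ is a constant collection. By the theorems of Sard and Fubini, $\eta$ can be chosen so that $\xi+a\eta$ is transversal to all the rank strata of $\DD$ for almost all $a$. By Lemma~\ref{lem:cons} it is then enough to show that the Euler characteristic at a point of transversal intersection is $1$.

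At such a point the $i$th group has rank exactly $r_i$. After splitting off an identity block we may replace $K^{(i)}$ by $[\CO^p\leftarrow\CO^q]$, where $p=a_i-r_i$ and $q=b_i-r_i$. By transversality the entries of these $s$ matrices together form a coordinate system. Let $M_i$ be the cokernel of the $i$th matrix and $I_i$ the ideal of its entries. The module $\Sch_{\lambda_i}M_i$ is a direct summand of $(\wedge^pM_i)^{\otimes q}=\CO/I_i$. It is non-zero, since its fibre is $\Sch_{\lambda_i}\C^p$. Hence it equals $\CO/I_i$, and $H_0(\D)=\CO/\sum_iI_i=\C$. The higher homology vanishes by Lemmas~\ref{lem:support} and~\ref{lem:PS}, because $\D$ is a free complex of length $n$.

The complex $\CC$ is also free of length $n$, and $H_0(\CC)=\CO/\sum_iI_i$, so the same argument applies. (This case is contained in \cite[Section 4]{GGZ}.)
\end{proof}

\section{Smoothings and complete intersections.}

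The terms of $\D$ depend only on the type of the collection. For a smoothing $\CX$ let $\D_\CX$ be the graded sheaf obtained by the same construction from $\CO_\CX$ and the relative differentials $\Om^1_{\CX/\C}$. Define $\CC_\CX$ in the same way. For instance, for a classical collection of 1-forms
$$
e(\D_\CX)=\sum_{0\le p_i\le k_i}\ \prod_{i=1}^s(-1)^{p_i}\binom{n-k_i+p_i}{p_i}\cdot
e\bigl(\Om^{k_1-p_1}_{\CX/\C}\otimes\cdots\otimes\Om^{k_s-p_s}_{\CX/\C}\bigr).
$$

\begin{theorem}\label{th:main}
Let $\xi$ be a holomorphic collection of any type with an isolated singular point on $(X,0)$.
\begin{enumerate}
\item[(a)] For every smoothing $\CX$ of $(X,0)$ one has
$$
\indhom(\xi;X,0)=\indGSV(\xi;\CX)+e(\D_\CX).
$$
\item[(b)] If $(X,0)$ is an ICIS, then
$$
\indhom(\xi;X,0)=\indGSV(\xi;X,0).
$$
\item[(c)] If $(X,0)$ is an ICIS and $\xi$ consists of 1-forms, then $H_p(\D)=0$ for $p>0$, and
$$
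\indGSV(\xi;X,0)=\dim_\C\bigotimes_{i=1}^s
\Sch_{\lambda_i}\Bigl(\Om^1_{X,0}\big/\langle\xi^{(i)}_1,\dots,\xi^{(i)}_{m_i}\rangle\Bigr),
$$
the product being taken over $\CO_{X,0}$. For a classical collection the $i$th factor is $\Om^{k_i}_{X,0}\big/\sum_j\xi^{(i)}_j\wedge\Om^{k_i-1}_{X,0}$.
\end{enumerate}
\end{theorem}

The same method shows what the index of \cite{GGZ} computes.

\begin{theorem}\label{th:old}
Let $\xi$ be a classical collection of holomorphic 1-forms with an isolated singular point on an ICIS $(X,0)$. Then for any smoothing $\CX$
\begin{equation}\label{eq:defect}
\chi(\CC)-\indGSV(\xi;X,0)=e(\CC_\CX).
\end{equation}
\begin{enumerate}
\item[(a)] If $X=\{f=0\}\subset\C^{n+1}$, this difference equals
$$
\Bigl(\prod_{i=1}^s(n-k_i+1)-1\Bigr)\tau,\qquad
\tau=\dim_\C\CO_{\C^{n+1},0}\Big/\Bigl\langle f,\frac{\partial f}{\partial z_0},\dots,\frac{\partial f}{\partial z_n}\Bigr\rangle .
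$$
\item[(b)] If $X$ is a singular surface of any codimension and $k_1=k_2=1$, the difference is at least $\dim_\C\wedge^2\Om^2_{X,0}\ge3$.
\item[(c)] On every ICIS the derived product $\CC^{(1)}\otimes^{\mathbf L}\cdots\otimes^{\mathbf L}\CC^{(s)}$ has Euler characteristic $\indGSV(\xi;X,0)$.
\end{enumerate}
\end{theorem}

\subsection{Passing to a smoothing}

A holomorphic vector field on $X$ need not extend to a holomorphic field tangent to the fibres of $\CX$. As in the case of one vector field (cf.\ \cite{GM,BEG}), we compare it with fields which do extend.

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Call $\xi$ {\em liftable} if its vector fields are reductions modulo $t$ of homomorphisms $\Om^1_{\CX/\C}\to\CO_\CX$. The 1-forms always lift, since $\Om^1_{\CX/\C}/t\Om^1_{\CX/\C}=\Om^1_X$.

{\em Step 1: the formula holds for liftable collections.} A lift of $\xi$ turns $\D_\CX$ into a complex whose terms are locally free outside the origin. By base change $\D_\CX/t\D_\CX=\D(\xi)$, and $\D_\CX/(t-a)\D_\CX$ is the complex of the lifted collection on the manifold $X_a$. Lemma~\ref{lem:cons} and Proposition~\ref{prop:smooth} give
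$$
\chi(\D(\xi))=\sum_{y\in X_a}\ind(\xi;X_a,y)+e(\D_\CX)=\indGSV(\xi;\CX)+e(\D_\CX).
$$

{\em Step 2: each type contains a liftable collection with an isolated singular point.} Choose finitely many generators of the coherent sheaves $\Om^1_{\CX/\C}$ and $\mathcal{H}om(\Om^1_{\CX/\C},\CO_\CX)$ near the origin. Their values span the cotangent and the tangent space at each point of $X\setminus\{0\}$. Let $\Pi$ be the space of collections whose members are linear combinations of these generators with constant coefficients. The evaluation map $(X\setminus\{0\})\times\Pi\to\VV$ is a submersion. Hence almost every $\eta\in\Pi$ is transversal to the strata of $\DD$, and the singular points of such an $\eta$ form a discrete subset of $X\setminus\{0\}$.

The union of this subset with the origin is analytic in $X$. Indeed, the rank conditions say that the fibres of the coherent sheaves $H_0(K^{(i)})$ have dimensions at least $a_i-r_i$. So the singular points of $\eta$ do not accumulate at the origin.

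{\em Step 3: the difference of the indices depends only on the type.} Put $\xi_u=(1-u)\xi+u\eta$ for $u\in\C$. For the reason just given, the pairs $(x,u)$ such that $x=0$ or $x$ is a singular point of $\xi_u$ form an analytic set $\Sigma\subset X\times\C$. By the Cartan--Remmert theorem on fibre dimensions, the values $u$ with $\dim_0\Sigma_u>0$ form an analytic subset of $\C$. It contains neither $0$ nor $1$. Hence it is discrete, and its complement $G$ is connected.

Let $u_0\in G$. Apply Lemma~\ref{lem:cons} to the function $u-u_0$ and to the complex on $X\times\C$ defined by the family $\xi_u$. Its terms are pulled back from $X$, so the torsion term is zero. Together with Proposition~\ref{prop:smooth} this gives, for $u$ close to $u_0$,
$$
\indhom(\xi_{u_0};X,0)=\indhom(\xi_u;X,0)+\sum_{x\ne0}\ind(\xi_u;X,x).
$$
By \eqref{eq:consGSV} the function $\indhom(\xi_u;X,0)-\indGSV(\xi_u;\CX)$ is locally constant on $G$, and therefore constant. By Step~1 its value at $u=1$ is $e(\D_\CX)$.
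\end{proof}

\begin{remark}
No choice of a homological index on $X$ can remove the correction term in (a). The cone over the rational normal quartic has two smoothings whose Milnor fibres have Euler characteristics $2$ and $1$: \cite{Pin,Wahl}. The corresponding GSV-indices of any 1-form differ by one.
\end{remark}

\subsection{Tensor powers of differentials}

The following depth estimate is standard. For exterior and symmetric powers compare \cite{Greuel,Weyman}.

\begin{lemma}\label{lem:depth}
Let $A$ be a Cohen--Macaulay local ring of dimension $d$. Let $L=[A^N\leftarrow A^c]$ be a complex whose differential is locally split injective on the punctured spectrum, and let $M=H_0(L)$. Then for $0\le j\le d$ the complex $L^{\otimes j}$ is a free resolution of $M^{\otimes j}$, and $M^{\otimes j}$ has depth at least $d-j$.
\end{lemma}

\begin{proof}
The complex $L^{\otimes j}$ is free of length at most $j\le d$. Its zeroth homology is $M^{\otimes j}$ and its higher homology has finite length. By Lemma~\ref{lem:PS} it is a resolution. The estimate follows from the Auslander--Buchsbaum formula.
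\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b), (c)]
The ring $\CO_{\CX,0}$ is a complete intersection of dimension $n+1$. The module $\Om^1_{\CX/\C,0}$ is the cokernel of the fibrewise Jacobian matrix of $F_1,\dots,F_c$, which has rank $c$ outside the origin. By Lemma~\ref{lem:depth} its $j$th tensor power has positive depth for $j\le n$. The kernel of $t$ on this power has finite length, so it is zero. Since $\sum k_i=n$, each term of $\D_\CX$ is a direct summand of a sum of such powers. Hence $e(\D_\CX)=0$, and (b) follows from (a).

If $\xi$ consists of 1-forms, the stalk of $\D_p$ at the origin is a direct summand of a sum of copies of $(\Om^1_{X,0})^{\otimes(n-p)}$. By Lemma~\ref{lem:depth} for the $n$-dimensional ring $\CO_{X,0}$, it has depth at least $p$. Lemmas~\ref{lem:support} and~\ref{lem:PS} show that $H_p(\D)=0$ for $p>0$. Finally, $H_0(\D)=\bigotimes_i\Sch_{\lambda_i}H_0(K^{(i)})$.
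\end{proof}

For one 1-form, part (c) is the known formula $\indGSV=\dim_\C\Om^n_{X,0}/\omega\wedge\Om^{n-1}_{X,0}$: see \cite{Greuel,EGS}.

\begin{remark}
The bound $j\le n$ is sharp on every singular ICIS. In a minimal embedding the resolution $L^{\otimes(n+1)}$ is minimal of length $n+1$. So $(\Om^1_{\CX/\C})^{\otimes(n+1)}$ has depth zero, and hence has $t$-torsion. The term of degree zero of $\CC$ involves $sn$ factors $\Om^1$.
\end{remark}

\subsection{The Euler characteristic of the complex $\CC$}

We begin with an example which is independent of the preceding results.

\begin{example}\label{ex:cone}
Let $f=x^2+y^2+z^2$, and let $\xi$ consist of the groups $\{dy,dz\}$ and $\{dz,dx\}$ on $X=\{f=0\}$. By \cite[Theorem 4]{EG-BLMS} its GSV-index is $\dim\CO_{\C^3,0}/\langle f,x,y\rangle=2$. The complex
$$
\CC=\bigl[\Om^2_X\otimes\Om^2_X\leftarrow\Om^2_X\oplus\Om^2_X\leftarrow\CO_X\bigr]
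$$
is homogeneous, so we may compute over $\C[x,y,z]$. Put $\mm=\langle x,y,z\rangle$. The Koszul complex of $df$ gives $\Om^2_X\simeq\mm/f\mm$. Also $\mm\otimes\mm=S^2\mm\oplus\wedge^2\mm\simeq\mm^2\oplus\C^3$, so that $\Om^2_X\otimes\Om^2_X\simeq\mm^2/f\mm^2\oplus\C^3$. If all the generators are placed in degree $0$, the differentials preserve the degree, and the graded pieces have the following dimensions:
$$
\begin{array}{c|ccc}
\text{degree}&0&1&d\ge2\\ \hline
\Om^2_X\otimes\Om^2_X&9&10&2d+5\\
\Om^2_X&3&6&2d+3\\
\CO_X&1&3&2d+1
\end{array}
$$
Therefore $\chi(\CC)=(9-6+1)+(10-12+3)=5$.
\end{example}

For a general hypersurface we compute the torsion in a universal situation. Let $U=\C[y_0,\dots,y_n]$ and $\mm=\langle y_0,\dots,y_n\rangle$. Let $E=U^{n+1}/U\cdot(y_0,\dots,y_n)$, graded with generators in degree $0$. The associated sheaf on $\PP^n$ is the quotient bundle $Q=\CO^{n+1}/\CO(-1)$.

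\begin{lemma}\label{lem:hyp}
Let $f$ have an isolated critical point at $0\in\C^{n+1}$, and consider the smoothing $\CX\simeq\C^{n+1}$, $t=f$. Then for all $j_1,\dots,j_s\ge0$
$$
e\Bigl(\bigotimes_i\Om^{j_i}_{\CX/\C}\Bigr)=
\tau\cdot\Bigl(\prod_i\binom{n+1}{j_i}-\chi\bigl(\PP^n,\bigotimes_i\wedge^{j_i}Q\bigr)\Bigr).
$$
\end{lemma}

\begin{proof}
Put $M=\bigotimes_i\wedge^{j_i}E$ and $w=\sum j_i$. We first use a standard argument on Castelnuovo--Mumford regularity. The complex $L=[U^{n+1}\leftarrow U(-1)]^{\otimes w}$ has $H_0(L)=E^{\otimes w}$, and its higher homology has finite length. The two spectral sequences of local hypercohomology therefore give
$$
H^q_\mm(E^{\otimes w})\simeq H_{n+1-q}\bigl(H^{n+1}_\mm(L)\bigr),\qquad q\ge0 .
$$
The term $L_p$ is a sum of copies of $U(-p)$, and $H^{n+1}_\mm(U(-p))$ lies in degrees at most $p-n-1$. Since $M$ is a direct summand of $E^{\otimes w}$, the module $H^q_\mm(M)$ lies in degrees at most $-q$.

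In particular $M'=H^0_\mm(M)$ is concentrated in degree $0$, so it is a sum of copies of $U/\mm$. Moreover, the sheaf $\widetilde M=\bigotimes_i\wedge^{j_i}Q$ has no higher cohomology, and the sequence $0\to M'\to M_0\to H^0(\PP^n,\widetilde M)\to0$ is exact. Hence $\dim M'$ is the coefficient of $\tau$ in the statement.

The partial derivatives of $f$ form a system of parameters of the regular ring $A=\CO_{\C^{n+1},0}$. So the homomorphism $U\to A$, $y_l\mapsto\partial f/\partial z_l$, is flat. One has $\bigotimes_i\Om^{j_i}_{\CX/\C,0}=M\otimes_UA$. Since $M$ is locally free outside the origin, $M/M'$ is torsion free and embeds in a free module. By flatness the same holds for $(M/M')\otimes_UA$. Thus the kernel of $f$ lies in $M'\otimes_UA$, which is a sum of $\dim M'$ copies of the Milnor algebra. On the Milnor algebra both the kernel and the cokernel of $f$ have dimension $\tau$.
\end{proof}

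\begin{proof}[Proof of Theorem~\ref{th:old}]
Lifts of the 1-forms turn $\CC_\CX$ into a complex. Equation~\eqref{eq:defect} follows from Lemma~\ref{lem:cons} and Proposition~\ref{prop:smooth}, as in Step~1 above.

(a) We may assume that $X$ is singular. For a vector space or a vector bundle $V$ let $\gamma_k(V)$ be the alternating sum, in the Grothendieck ring, of the terms of \eqref{eq:C} with $k_i=k$ and with $V$ in place of $\Om^1_X$. Put $\Lambda_z(V)=\sum_j[\wedge^jV]z^j$. Then
$$
\gamma_k(V)=[\wedge^nV]-\Bigl(\text{the coefficient of }z^{k-1}\text{ in }\frac{\Lambda_z(V)}{(1+z)^{n-k+1}}\Bigr).
$$
By Lemma~\ref{lem:hyp},
$$
e(\CC_\CX)=\tau\cdot\Bigl(\prod_i\gamma_{k_i}(\C^{n+1})-\chi\bigl(\PP^n,\prod_i\gamma_{k_i}(Q)\bigr)\Bigr).
$$
Since $\Lambda_z(\C^{n+1})=(1+z)^{n+1}$, one has $\gamma_k(\C^{n+1})=n+1-k$. Put $h=[\CO(-1)]$. Then $\Lambda_z(Q)=(1+z)^{n+1}/(1+hz)$ and $[\wedge^nQ]=h^{-1}$, so
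$$
\gamma_k(Q)=h^{-1}-\sum_{q=0}^{k-1}\binom{k}{q+1}(-h)^q=h^{-1}(1-h)^k .
$$
Therefore $\prod_i\gamma_{k_i}(Q)=h^{-s}(1-h)^n$. This is the class of a point, whose Euler characteristic is $1$.

(b) By Lemma~\ref{lem:depth} the sheaves $\CO_\CX$ and $\Om^2_{\CX/\C}$ have no $t$-torsion. Hence $e(\CC_\CX)=e(\Om^2_{\CX/\C}\otimes\Om^2_{\CX/\C})$. The direct summand $\wedge^2\Om^2_{\CX/\C}$ has finite length, because $\Om^2_{\CX/\C}$ is invertible outside the origin. On this summand the kernel of $t$ has the same dimension as the cokernel, which is $\wedge^2\Om^2_{X,0}$. Since $X$ is singular, $\Om^1_{X,0}$ needs at least three generators. Hence so do $\Om^2_{X,0}$ and $\wedge^2\Om^2_{X,0}$.

(c) By Lemma~\ref{lem:depth} the terms of each factor $\CC^{(i)}_\CX$ have finite projective dimension and no $t$-torsion. Choose bounded free complexes $L^{(i)}$ with quasi-isomorphisms $L^{(i)}\to\CC^{(i)}_\CX$. As there is no $t$-torsion on either side, these remain quasi-isomorphisms modulo $t$. So the reduction of $L=\bigotimes_iL^{(i)}$ modulo $t$ represents the derived product. Outside the origin $L$ is locally homotopy equivalent to $\CC_\CX$. Since $e(L)=0$, the statement follows from Lemma~\ref{lem:cons} and Proposition~\ref{prop:smooth}.
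\end{proof}

\begin{remark}
The last step of the proof in \cite[Section 5.3]{GGZ} computes $\chi(\CC)$ by tensoring filtrations of the factors $\CC^{(i)}$. The modules involved are not flat, and the Tor terms omitted in that step do not cancel. Part (c) gives a way to repair the statement on an ICIS. Unlike Definition~\ref{def:hom}, it does not provide an index on other singularities: there the modules $\Om^j_{X,0}$ need not have finite projective dimension, and the derived product need not be bounded.

For an ICIS of dimension at least $3$ and codimension at least $2$ the discrepancy is given by \eqref{eq:defect}, but we have not determined its sign or when it vanishes.
\end{remark}

\section{Vanishing Chern numbers.}

Let $\widehat X\subset B_\eps\times G(n,N)$ be the Nash transform of $X_0$, and let $\widehat T$ denote the tautological bundle of the Grassmannian $G(n,N)$ and its pull-backs. Over $\partial\widehat X=\partial X_0$ it is the tangent bundle of $X$. A collection $\xi$ with an isolated singular point therefore has a {\em Chern obstruction}
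$$
\Ch(\xi;X,0)=\langle o(\xi),[\widehat X,\partial\widehat X]\rangle ,
$$
where $\xi$ is extended continuously from the boundary in any way. For classical collections of 1-forms it was introduced in \cite{EG-Chern}.

Let $P(\Theta)$ be the differential form on $X_a$ obtained by substituting into \eqref{eq:TP} the Chern forms of the metric induced from $\C^N$. The next theorem is a precise version, for the index of Definition~\ref{def:hom}, of the conjecture in \cite[Section 6]{GGZ}. The computation of the limit follows a classical pattern: see \cite{Lan,Loe} and also \cite{AG}.

\begin{theorem}\label{th:curv}
For every smoothing $\CX$ of $(X,0)$ and every holomorphic collection $\xi$ with an isolated singular point one has
$$
\indhom(\xi;X,0)-\Ch(\xi;X,0)=\lim_{\eps\to0}\lim_{a\to0}\int_{X_a}P(\Theta)+e(\D_\CX).
$$
If $(X,0)$ is an ICIS, the last term is zero.
\end{theorem}

\begin{proof}
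Take the representative of $\CX$ lying in the product of $B_\eps$ and a small disc. Let $\widehat\CX\subset\CX\times G(n,N)$ be the closure of the graph of the fibrewise Gauss map of $\CX\setminus\{0\}$, and let $\partial\widehat\CX$ be its part over the sphere $\partial B_\eps$. The space $\widehat\CX$ has pure dimension $n+1$, and $t$ is non-constant on each of its components. Its fibre over $a\ne0$ is $X_a$. The divisor of $t$ is $[\widehat X]+Z$, where $Z$ is an $n$-dimensional cycle in $\{0\}\times G(n,N)$. The divisors of $t-a$ and of $t$ are homologous modulo $\partial\widehat\CX$, and the former converges to the latter as a current when $a\to0$: see \cite[Section 3.3]{King}.

Extend $\xi$ from $\partial X_0$ to a continuous section over $\widehat\CX$ of the bundle $\VV$ built from $\widehat T$. If the disc is small, the section avoids $\DD$ over $\partial\widehat\CX$. Evaluating $o(\xi)$ on the two divisors, we get
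$$
\indGSV(\xi;\CX)=\Ch(\xi;X,0)+\langle P(\widehat T),Z\rangle .
$$

As a Hermitian holomorphic bundle, $TX_a$ is the pull-back of $\widehat T$. So $P(\Theta)$ is the pull-back of a fixed smooth closed form $\varphi$ on $G(n,N)$ representing $P(\widehat T)$. Near $\partial B_\eps$ the family is smooth and transversal to the sphere, so the convergence of currents gives
$$
\lim_{a\to0}\int_{X_a}P(\Theta)=\int_{\widehat X}\varphi+\langle P(\widehat T),Z\rangle .
$$
The integral over $\widehat X$ tends to zero with $\eps$, since $\widehat X$ has finite volume and its fibre over the origin has measure zero. Thus the double limit equals $\indGSV(\xi;\CX)-\Ch(\xi;X,0)$. It remains to apply Theorem~\ref{th:main}.
\end{proof}

For a hypersurface one has $G(n,n+1)=\PP^n$ and $c_k(\widehat T^*)=c_1(\widehat T^*)^k$. Hence the vanishing integral is the same for all classical collections of 1-forms. By \cite{Lan} it equals $\mu+\mu'$, the sum of the Milnor numbers of $X$ and of its generic hyperplane section. Together with Theorem~\ref{th:old} this also determines, for hypersurfaces, all the invariants introduced in \cite[Section 6]{GGZ}:
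$$
\chi(\CC)-\Ch(\xi;X,0)=\mu+\mu'+\Bigl(\prod_{i=1}^s(n-k_i+1)-1\Bigr)\tau .
$$

\end{document}
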